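\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{que}[thm]{Question}
\newcommand{\mc}{\mathcal}

\begin{document}
\title{Computationally weak subsets by random thinning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kjos-Hanssen proved that every Schnorr 2-random set has an infinite subset from which no Martin-L\"of random set can be computed. We give a short, self-contained proof, based on Fubini's theorem and on intersecting random sets with one another. It applies to all Kurtz random sets.
\end{abstract}

\section{Introduction}

An infinite subset of a random set carries infinitely many correct bits of that set, but this need not suffice to recover any randomness. Kjos-Hanssen's law of computationally weak subsets \cite{KH} says that every Schnorr 2-random set $R$ has an infinite subset $S$ that computes no 1-random (Martin-L\"of random) set. We give an elementary proof of this law. Its main ingredient, Lemma \ref{thin}, is that a Kurtz random set remains Kurtz random, for a coin of a different bias, when its elements are deleted at random.

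The proof in \cite{KH} builds a $0'$-computable tree by the bushy tree method of Ambos-Spies, Kjos-Hanssen, Lempp, and Slaman \cite{AKLS}, and then applies the extinction criterion for Galton-Watson processes. Kjos-Hanssen and Liu \cite{KL} extended the law to 1-random $R$, and arranged that $S$ computes no set of positive effective Hausdorff dimension. They use Liu's forcing with $\Pi^0_1$ classes of partitions and his combinatorics of dispersed families \cite{Liu}. Monin and Patey \cite{MP} reached the same conclusion for Kurtz random $R$, and more generally for partition generic $R$, through a theory of partition regular classes. We recover these results about random sets without bushy trees, branching processes, or partitions. The contribution is the proof, not the statements.

The set $S$ is built by Mathias forcing. If the current reservoir allows a given functional to output a string from a certain Martin-L\"of test, we take that computation. Otherwise there is a length $n$ at which each possible output is ruled out by a positive measure of reservoirs. We choose one of these at random for each of the $2^n$ outputs and intersect them all with the current reservoir. This rules out every output, and the new reservoir is sparser but still random.

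Several ideas here are borrowed. Forcing divergence by intersecting reservoirs that rule out different outputs is due to Liu \cite{Liu}. Reservoirs that are required to be typical or dense, rather than effective, are used by Monin and Patey \cite{MP} and by Harrison-Trainor, Liu, and Lutz \cite{HLL}. Lemma \ref{thin} is a Fubini argument in the spirit of van Lambalgen's theorem (see \cite{Nies}), and Definition \ref{test} is the diagonalization familiar from Post's simple set and from Ku\v{c}era \cite{Kucera}. The saving comes from choosing the reservoirs independently and letting the bias vary, so that no combinatorial argument is needed to find a large intersection.

\section{Random thinning}

We first describe the sets from which the elements of $S$ will be drawn. Subsets of $\omega$ are identified with elements of $2^\omega$. The letters $p,q,\delta$ denote rationals in $(0,1)$. Let $\mu_p$ be the measure on $2^\omega$ under which each number belongs to the set independently with probability $p$.

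\begin{df}
A set is \emph{$p$-Kurtz random} if it lies in no $\mu_p$-null $\Pi^0_1$ class, and \emph{Kurtz random} if this holds for $p=1/2$. A \emph{reservoir} is a set that is $p$-Kurtz random for some $p$.
\end{df}

Reservoirs are infinite, since for finite $Y$ the class $\{Y\}$ is $\Pi^0_1$ and null for every $\mu_p$.

A $\Pi^0_1$ class $\mc P$ is the intersection of a computable decreasing sequence of clopen sets $\mc P[t]$, and
\begin{equation}\label{semi}
	\mu_p(\mc P)<\delta\quad\Longleftrightarrow\quad(\exists t)\ \mu_p(\mc P[t])<\delta.
\end{equation}
So the statement $\mu_p(\mc P)<\delta$ is $\Sigma^0_1$, uniformly in an index for $\mc P$. The same holds uniformly relative to an oracle.

\begin{lem}[Thinning]\label{thin}
Let $Y$ be a reservoir. Let $\mc C\subseteq 2^\omega$ be measurable and closed under subsets, with $\mu_q(\mc C)>0$ for some $q$. Then $\mc C$ contains a reservoir $Y'\subseteq Y$.
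\end{lem}

\begin{proof}
Say $Y$ is $p$-Kurtz random. Given a $\mu_{pq}$-null $\Pi^0_1$ class $\mc N$, put
\[
	f(X)=\mu_q\{Z: X\cap Z\in\mc N\}.
\]
The intersection of independent sets with distributions $\mu_p$ and $\mu_q$ has distribution $\mu_{pq}$, so Fubini's theorem gives $\int f\,d\mu_p=\mu_{pq}(\mc N)=0$. Hence for each $\delta$ the class $\{X:f(X)\ge\delta\}$ is $\mu_p$-null. It is $\Pi^0_1$ by \eqref{semi}, so it does not contain $Y$. Thus $f(Y)=0$.

There are only countably many classes $\mc N$, so $Y\cap Z$ is $pq$-Kurtz random for $\mu_q$-almost every $Z$. Choose such a $Z$ in $\mc C$, and let $Y'=Y\cap Z$.
\end{proof}

\section{Forcing nonrandomness}

A single Martin-L\"of test will capture all the sets computable from $S$. Let $V_0,V_1,\ldots$ be an effective list of the c.e.\ sets of binary strings.

\begin{df}\label{test}
For $c\in\omega$, form $U_c$ by taking, for each $e$, the first string of length $2^{e+c}$ enumerated into $V_e$, if there is one.
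\end{df}

The sets $U_c$ are uniformly c.e., and $\sum_{\tau\in U_c}2^{-|\tau|}\le\sum_e 2^{-(e+c+1)}=2^{-c}$. They therefore form a Martin-L\"of test, and a set with a prefix in every $U_c$ is not 1-random. It is also immediate from the definition that
\begin{equation}\label{gap}
	\text{a c.e.\ set of strings disjoint from $U_c$ omits all strings of some length.}
\end{equation}

We write $\sigma\preceq S$ when $\sigma$ is a prefix of the string or set $S$. For a Turing functional $\Phi$, the notation $\tau\preceq\Phi^S$ means that $\Phi^S(k){\downarrow}=\tau(k)$ for all $k<|\tau|$. When the oracle is a string, the computations may query only positions within that string.

\begin{df}
For a binary string $\sigma$ and a set $X$, let
\[
	[\sigma,X]=\{S\in 2^\omega:\sigma\preceq S\text{ and }(\forall k\ge|\sigma|)(k\in S\to k\in X)\}.
\]
A \emph{condition} is a pair $(\sigma,Y)$ in which $Y$ is a reservoir. A condition $(\sigma',Y')$ \emph{extends} $(\sigma,Y)$ if $\sigma\preceq\sigma'$ and $[\sigma',Y']\subseteq[\sigma,Y]$.
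\end{df}

\begin{lem}\label{step}
Let $\Phi$ be a Turing functional and $c\in\omega$. Every condition $(\sigma,Y)$ has an extension $(\sigma',Y')$ such that for all $S\in[\sigma',Y']$, if $\Phi^S\in2^\omega$ then $\Phi^S$ has a prefix in $U_c$.
\end{lem}

\begin{proof}
For each binary string $\tau$, consider the class of sets that rule out $\tau$:
\[
	\mc C_\tau=\{X:\text{no $S\in[\sigma,X]$ satisfies $\tau\preceq\Phi^S$}\}.
\]
These classes are closed under subsets. They are uniformly $\Pi^0_1$, because $X\notin\mc C_\tau$ if and only if there is a string $\rho\succeq\sigma$ such that $\tau\preceq\Phi^\rho$ and every $k\ge|\sigma|$ with $\rho(k)=1$ lies in $X$.

\medskip
\noindent\emph{Case 1.} $Y\notin\mc C_\tau$ for some $\tau\in U_c$.

Let $\rho$ be a string witnessing this. Then $(\rho,Y)$ extends $(\sigma,Y)$, and $\tau\preceq\Phi^S$ for all $S\in[\rho,Y]$.

\medskip
\noindent\emph{Case 2.} $Y$ belongs to $\mc C=\bigcap_{\tau\in U_c}\mc C_\tau$.

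Since $U_c$ is c.e., $\mc C$ is a $\Pi^0_1$ class. It contains the reservoir $Y$, so $\mu_p(\mc C)\ge\delta>0$ for some $p$ and $\delta$. The set
\[
	\{\tau:\mu_p(\mc C_\tau)<\delta\}
\]
is then disjoint from $U_c$, and it is c.e.\ by \eqref{semi}. So by \eqref{gap} there is an $n$ such that $\mu_p(\mc C_\tau)\ge\delta$ for \emph{every} $\tau$ of length $n$.

Starting from $Y$, apply Lemma \ref{thin} to these $2^n$ classes in turn. As they are closed under subsets, the final reservoir $Y'\subseteq Y$ belongs to all of them. Thus for $S\in[\sigma,Y']$, no binary string of length $n$ is a prefix of $\Phi^S$, and hence $\Phi^S\notin2^\omega$. The extension $(\sigma,Y')$ is as required.
\end{proof}

\section{Weak subsets of random sets}

It remains to apply Lemma \ref{step} to every functional and every level of the test.

\begin{thm}\label{main}
Every Kurtz random set $R$ has an infinite subset $S$ such that each set $Z\le_T S$ has a prefix in every $U_c$. In particular, $S$ computes no 1-random set.
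\end{thm}

\begin{proof}
List all pairs $(\Phi,c)$. Let $\sigma_0$ be the empty string and $Y_0=R$. Given $(\sigma_s,Y_s)$, let $(\sigma',Y')$ be the extension provided by Lemma \ref{step} for the $s$th pair. Since $Y'$ is infinite, we can pick $k\in Y'$ with $k\ge|\sigma'|$ and extend further to
\[
	(\sigma_{s+1},Y_{s+1})=(\sigma'0^{k-|\sigma'|}1,\;Y').
\]
The classes $[\sigma_s,Y_s]$ are nonempty, compact and decreasing, so some $S$ lies in all of them. We have $S\subseteq R$ because $S\in[\sigma_0,R]$, and $S$ is infinite because $\sigma_s$ contains at least $s$ ones. If $Z=\Phi^S$ is a set and $c\in\omega$, then the stage devoted to $(\Phi,c)$ ensures that $Z$ has a prefix in $U_c$.
\end{proof}

\begin{cor}[Kjos-Hanssen's law \cite{KH}]\label{law}
Every Schnorr 2-random set has an infinite subset that computes no 1-random set. So does every 1-random set.
\end{cor}

\begin{proof}
Both kinds of sets are Kurtz random. Indeed, given a $\mu_{1/2}$-null $\Pi^0_1$ class, by \eqref{semi} we can compute for each $m$ a clopen superset of measure less than $2^{-m}$. These clopen sets have uniformly computable measures, so they form a Schnorr test. This is in particular both a Schnorr test relative to $0'$ and a Martin-L\"of test.
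\end{proof}

The almost sure form of the law follows by taking $\mc A$ to be the class of 1-random sets: $\mc A$ has measure one, and each of its members has an infinite subset that computes no member of $\mc A$. The stronger conclusion of \cite{KL,MP} about dimension holds for the same set $S$. Let $K$ denote prefix-free Kolmogorov complexity.

\begin{cor}[Monin and Patey \cite{MP}]
Every Kurtz random set has an infinite subset $S$ such that each set $Z\le_T S$ has effective Hausdorff dimension zero, that is, $\liminf_n K(Z{\upharpoonright}n)/n=0$.
\end{cor}

\begin{proof}
The string $\tau$ that $V_e$ contributes to $U_c$ can be computed from the self-delimiting code $0^e10^c1$. Hence $K(\tau)\le e+c+O(1)=\log_2|\tau|+O(1)$, with a constant independent of $e$ and $c$. Since $|\tau|\ge2^c$, the set $S$ of Theorem \ref{main} is as required.
\end{proof}

Liu \cite{Liu} showed that for an arbitrary set $A$, either $A$ or its complement has an infinite subset that computes no 1-random set. The methods of \cite{MP} recover this theorem as well. Ours does not, since it needs a random reservoir to start from.

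\begin{que}
Can random thinning be adapted to give a comparably short proof of Liu's theorem?
\end{que}

\end{document}
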